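\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the multiscale Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nonparametric Bernstein--von Mises
theorem of Castillo and Nickl [\emph{Ann. Statist.} \textbf{42} (2014)
1941--1969] in the i.i.d.\ sampling model. Log-density priors and Dirichlet
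histograms are treated together by two affine changes of variable in the
posterior, a dilation and a translation. No tests, prior mass bounds or known
contraction rates are used. The convergence holds almost surely and for every
H\"older exponent above $1/2$, and posterior contraction in the supremum norm is
a by-product. We also give a short proof of the companion theorem in Gaussian
white noise.

\medskip\noindent
\emph{MSC.} Primary 62G20; secondary 62G07, 62G15.\\
\emph{Keywords.} Bayesian density estimation, posterior asymptotics, multiscale
spaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a regular parametric model the posterior distribution is, for large samples,
close to a normal law centred at an efficient estimator. This is the
Bernstein--von Mises (BvM) theorem (see \cite{vdV}), and it allows credible sets
to be read as confidence sets. Freedman \cite{F99} showed that its literal
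analogue can fail for Gaussian priors on $\ell_2$. Castillo and Nickl recovered it
in weaker topologies, first in negative Sobolev spaces \cite{CN13} and then in
multiscale spaces, whose norm is a weighted maximum of wavelet coefficients
\cite{CN14}. The main result of the second paper, its Theorem~3, concerns an
i.i.d.\ sample from a law $P_0$. For wavelet priors on the log-density and for
Dirichlet histograms, it states that
\[
\mathcal L\bigl(\sqrt n(f-\hat f_n)\mid X_1,\dots,X_n\bigr)\to
\mathcal L(\mathbb G_{P_0})
\]
weakly in these spaces. Here $\hat f_n$ is the linear wavelet estimator and
$\mathbb G_{P_0}$ is the Gaussian limit of the empirical process.

The proof in \cite{CN14} rests on several other papers. It takes from Castillo
\cite{C14} an exponential moment bound and the posterior contraction rate in the
supremum norm. That rate is a main result of \cite{C14}, where it is obtained by
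refining a Hellinger rate supplied by the testing theory of \cite{GGV}. The
finite-dimensional limits come from Castillo and Rousseau \cite{CR15}, and
histograms and log-densities need separate arguments. The lecture notes
\cite{C24} give an account of this theory. The purpose of the present paper is to
prove the theorem without any of these results.

Let us outline the argument. Each of the priors lives on an exponential family
$f_T=e^{T-c(T)}$, with $T$ in a wavelet space of finite but growing dimension.
Write $\Pi_n$ and $E_n$ for posterior probability and expectation, and let the
posterior density of $T$ be proportional to $e^{-Q}$. For an affine bijection
$\Phi$ and a Borel set $A$, the change of variables formula reads
\begin{equation}\label{cv}
\Pi_n(\Phi(A))=|\det\Phi|\;E_n\bigl[e^{Q(T)-Q(\Phi(T))};A\bigr].
\end{equation}
We use it twice.
\begin{itemize}
\item If $\Phi$ halves the distance to a point near the truth, \eqref{cv} shows
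that the posterior lives where $f_T/f_0$ is uniformly close to one. This replaces
the testing theory.
\item If $\Phi$ is the translation by $-g/\sqrt n$, the exponent in \eqref{cv} is
$\sqrt n\ip{f_T-\hat f_n}{g}-\frac12\Var_{f_0}(g)$ up to a controlled error. The
resulting Laplace transform gives the finite-dimensional limits and a bound on
all low frequencies at once.
\end{itemize}
A deterministic inequality then bounds the high frequencies by the low ones. Thus
the supremum-norm rate is a consequence of the proof instead of an ingredient.
The randomness of the sample is handled by one application of Bernstein's
inequality.

The separate devices have precedents. Translating the parameter to compute a
posterior Laplace transform is the method of Rivoirard and Rousseau \cite{RR12}
and of \cite{CR15,C14,CN14}. We expand the likelihood about the running point $T$
instead of the truth, so that no remainder has to be compared at two points. The
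closest recent work is that of Rosa \cite{R26}, who replaces the translation by
integration by parts and Stein's method. He obtains quantitative BvM theorems for
real functionals in white noise and histogram models, and applies Laplace bounds
to many linear functionals to prove contraction. Lemma~\ref{lem:laplace} can be
seen as a finite-step form of his integration by parts. The halving argument is
standard for log-concave measures (see, e.g., \cite{K07}). Convexity was used to
localise likelihoods of growing dimension in \cite{P88,BS91}, and posteriors in
\cite{BC,A22}. Lemma~\ref{lem:sup} is in the spirit of the uniform bounds for
log-spline models in \cite{S90}. Our contribution is to combine these devices
into a complete proof that covers all the priors at once.

Section~\ref{sec:frame} introduces the spaces and the models.
Section~\ref{sec:bvm} states the two BvM theorems, and Section~\ref{sec:app}
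notes some consequences. The proofs are in Section~\ref{sec:proofs}. Apart from
standard properties of wavelets, they use only textbook probability.

\section{The framework}\label{sec:frame}

Let $\{\psi_{lk}:l\ge J_0-1\}$, $J_0\ge0$, be a Haar, periodised or boundary
corrected \cite{CDV} orthonormal wavelet basis of $L^2[0,1]$. The scaling
functions form the coarsest level $l=J_0-1$. We write $g_{lk}=\ip{g}{\psi_{lk}}$
and $\bar l=l+2\ge1$. Let $V_j$ be the span of the levels $l\le j$, and let
$\pi_j$ be the orthogonal projection onto $V_j$, with kernel $K_j$. We use the
following standard properties (see \cite[Chapter~4]{GN}).
\begin{itemize}
\item[(W1)] Level $l$ has $O(2^l)$ elements, $\|\psi_{lk}\|_1\lesssim2^{-l/2}$ and
$\|\sum_k|\psi_{lk}|\|_\infty\lesssim2^{l/2}$.
\item[(W2)] The constants lie in the span of the coarsest level.
\item[(W3)] $\sup_{j,x}\int|K_j(x,y)|\,dy<\infty$, and for each $\eta>0$,
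$\sup_x\int_{|x-y|>\eta}|K_j(x,y)|\,dy\to0$ as $j\to\infty$.
\end{itemize}
In the periodised case $[0,1]$ is regarded as a circle. As in \cite{CN14},
$C^\alpha$ is the space of continuous $g$ with
$|g_{lk}|\lesssim2^{-l(\alpha+1/2)}$. Summing (W1) over the levels gives
\begin{equation}\label{wav}
\|v\|_\infty\lesssim2^{j/2}\max_{l,k}|v_{lk}|\le2^{j/2}\|v\|_2\quad(v\in V_j),
\qquad
\|g-\pi_jg\|_\infty\lesssim2^{-j\alpha}\quad(g\in C^\alpha).
\end{equation}

\subsection{Multiscale spaces}

An increasing sequence $w_l\ge1$ is \emph{admissible} if
$w_l/\sqrt l\uparrow\infty$. We fix such a sequence throughout and set
\[
\M_0=\M_0(w)=\Bigl\{x=(x_{lk}):\lim_{l\to\infty}\max_k\frac{|x_{lk}|}{w_l}=0\Bigr\},
\qquad\|x\|_{\M_0}=\sup_{l,k}\frac{|x_{lk}|}{w_l}.
\]
This is a separable Banach space. It contains $L^2$ when functions are identified
with their coefficients. We write $\beta$ for the bounded Lipschitz metric, which
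metrises weak convergence of laws on $\M_0$.

\subsection{Statistical models}

In the \emph{Gaussian regression model} one observes
$\mathbb X^{(n)}=f_0+\mathbb W/\sqrt n$, where $f_0\in L^2$ and the white noise
$\mathbb W=(\zeta_{lk})$ has independent $N(0,1)$ coordinates.

In the \emph{sampling model} one observes $X_1,\dots,X_n$ i.i.d.\ from a law $P_0$
with density $f_0$ on $[0,1]$. With $P_n$ the empirical measure and $L=L_n$ a
cut-off level, put
\[
\hat f_n=\sum_{l\le L}\sum_k(P_n\psi_{lk})\,\psi_{lk}.
\]
This is the estimator denoted $P_n(L_n)$ in \cite{CN14}. For a density $f$ let
$\Var_f(g)=\min_{t\in\R}\int(g-t)^2f$. The \emph{$P_0$-white bridge}
$\mathbb G_{P_0}$ is the centred Gaussian process, linear in $g$, for which
$\mathbb G_{P_0}(g)$ has variance $\Var_{f_0}(g)$. We identify it with the array
$(\mathbb G_{P_0}(\psi_{lk}))$.

\section{Bernstein--von Mises theorems in multiscale spaces}\label{sec:bvm}

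Let $\mathbb G$ stand for $\mathbb W$ in the regression model and for
$\mathbb G_{P_0}$ in the sampling model.

\begin{definition}[\cite{CN14}]
A prior has the \emph{weak BvM property in $\M_0$ with centring $\hat f$} if the
posterior law $\tilde\Pi_n$ of $\sqrt n(f-\hat f)$ satisfies
$\beta(\tilde\Pi_n,\mathcal L(\mathbb G))\to0$ in probability under $f_0$.
\end{definition}

\subsection{The Gaussian regression case}

\begin{condition}\label{cond}
Under the prior $f_{lk}=\sigma_l\xi_{lk}$, where $\sigma_l=2^{-l(\alpha+1/2)}$,
$\alpha>0$, and the $\xi_{lk}$ are i.i.d.\ with a bounded density $\varphi$ of
finite variance. For some $0<R<\tau$ we have $|f_{0,lk}|\le R\sigma_l$ for all
$l,k$, and $\varphi$ is continuous and bounded away from zero on $(-\tau,\tau)$.
\end{condition}

\begin{theorem}\label{thm:wn}
Under Condition~\ref{cond} the weak BvM property holds in $\M_0(w)$ for every
admissible $w$, with centring $\mathbb X^{(n)}$ or the posterior mean.
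\end{theorem}

This contains Theorem~2 of \cite{CN14}, where $\varphi$ is required to have
sub-Gaussian tails. A multiscale BvM theorem for certain heavy-tailed priors was
proved by Agapiou and Castillo \cite{AC}.

\subsection{The sampling case}

Fix $\alpha>1/2$ and integers $L=L_n$ with
\begin{equation}\label{cut}
(n/\log n)^{1/(2\alpha+1)}\lesssim2^L\lesssim n^{1/(2\alpha+1)}.
\end{equation}
The two cut-offs allowed in \cite{CN14} are the ends of this range. For a bounded
function $T$ put $c(T)=\log\int_0^1e^T$ and $f_T=e^{T-c(T)}$.

\medskip\noindent
\textbf{(S)} \emph{Log-density priors.} Here $f=f_T$ with
$T=\sum_{l\le L}\sum_k\sigma_l\xi_{lk}\psi_{lk}$, the $\xi_{lk}$ are i.i.d.\ with
density $\varphi$, and one of the following holds.
\begin{itemize}
\item[(S1)] $\log\varphi$ is Lipschitz on $\R$, and $\sigma_l=2^{-l(\alpha+1/2)}$.
\item[(S2)] $\varphi$ is standard normal, and $\sigma_l=2^{-l(r+1/2)}$ with
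$0<r<\alpha-1/4$.
\end{itemize}
\textbf{(H)} \emph{Histogram priors.} Here, as in \cite{CN14}, the basis is the
Haar basis. Let $I_j$, $0\le j<2^L$, be the dyadic intervals of length $2^{-L}$.
Then $f=2^L\sum_j\omega_j1_{I_j}$, where $(\omega_j)$ is Dirichlet with parameters
$a_j=a_{j,n}\in(0,\bar a]$ for a fixed $\bar a$.

\begin{theorem}\label{thm:main}
Let $\alpha>1/2$, and suppose that $f_0$ and $\log f_0$ belong to $C^\alpha$. Let
the prior be of type \textup{(S1)}, \textup{(S2)} or \textup{(H)}, with $L$ as in
\eqref{cut}. Then for every admissible $w$,
\[
\beta\Bigl(\mathcal L\bigl(\sqrt n(f-\hat f_n)\mid X_1,\dots,X_n\bigr),
\mathcal L(\mathbb G_{P_0})\Bigr)\to0\qquad P_0^{\mathbb N}\text{-almost surely.}
\]
\end{theorem}

\begin{remark}
This contains Theorem~3 of \cite{CN14}. That theorem gives convergence in
probability. It also asks for $\alpha>1$ in case (S), a particular form of
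$\varphi$ in case (S1), and a lower bound on the $a_j$ in case (H).

Our smoothness assumption is the one used there. In case (H), \cite{CN14} assumes
that $f_0\in C^\alpha$ is bounded away from zero. For the Haar basis, \eqref{wav}
shows that a continuous function is in $C^\alpha$ exactly when its oscillation on
dyadic intervals of length $2^{-l}$ is $O(2^{-l\alpha})$. Hence
$\log f_0\in C^\alpha$ too. In case (S), \cite{CN14} assumes
$\log f_0\in C^\alpha$ and uses $f_0\in C^\alpha$ as well (Section~5.4, step (i)).
The first implies the second when the basis is regular enough for $C^\alpha$ to be
the H\"older--Zygmund space, because that space is a Banach algebra. This
regularity is a standing assumption in \cite{C14}, on which the proof in
\cite{CN14} relies.
\end{remark}

\section{Some consequences}\label{sec:app}

The proof of Theorem~\ref{thm:main} also gives a rate in the supremum norm.

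\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, for every $M_n\to\infty$,
\[
\Pi\Bigl(\|f-f_0\|_\infty>M_n\sqrt{L2^L/n}\;\Big|\;X_1,\dots,X_n\Bigr)\to0
\qquad P_0^{\mathbb N}\text{-almost surely.}
\]
\end{corollary}

For the smallest cut-off in \eqref{cut} this is the minimax rate
$(\log n/n)^{\alpha/(2\alpha+1)}$. For log-density priors it was obtained in
\cite{C14} when $\alpha>1$, with slower rates when $1/2<\alpha\le1$. Naulet
\cite{N} obtained it for all $\alpha>1/2$ with a spike-and-slab prior.

Theorems~4 and~5 of \cite{CN14}, on the posterior distribution function and on
multiscale credible sets, use the prior only through the weak BvM property. By
Theorem~\ref{thm:main} they apply to log-density priors with $1/2<\alpha\le1$ as
well.

\section{Proofs}\label{sec:proofs}

\subsection{A criterion for convergence in $\M_0$}

The following is a variant of Proposition~6 in \cite{CN14}. Let
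$\K_M=\{x:|x_{lk}|\le M\sqrt{\bar l}\text{ for all }l,k\}$.

\begin{proposition}\label{prop}
The set $\K_M$ is compact in $\M_0$. Suppose that the finite-dimensional
distributions of random elements $Z_n$ of $\M_0$ converge to those of $\mathbb G$,
and that $\lim_{M\to\infty}\limsup_n\Pr(Z_n\notin\K_M)=0$. Then $\mathbb G$ has a
law on $\M_0$, and $Z_n\to\mathbb G$ weakly in $\M_0$.
\end{proposition}

\begin{proof}
Since $\sqrt{\bar l}/w_l\to0$, coordinatewise convergence in $\K_M$ implies
convergence in norm. So $\K_M$ is compact, and $(Z_n)$ is tight. Apply Prokhorov's
theorem, noting that a Borel law on $\M_0$ is determined by its finite-dimensional
distributions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wn}}

Use the same noise $\mathbb W$ for all $n$. By the Borel--Cantelli lemma,
$\Gamma=\sup_{l,k}\zeta_{lk}^2/\bar l$ is almost surely finite. Fix a realisation
for which it is. Under the posterior the variables
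$u_{lk}=\sqrt n(f_{lk}-f_{0,lk})$ are independent, with densities proportional to
\[
e^{\zeta_{lk}u-u^2/2}q(u),\qquad
q(u)=\varphi\Bigl(\frac{f_{0,lk}+u/\sqrt n}{\sigma_l}\Bigr).
\]
Put $s=\min(1,\sqrt n\sigma_l)$. We have $q\gtrsim1$ on the symmetric interval
$|u|<(\tau-R)s$, and $\cosh\ge1$, so the normalising constant is $\gtrsim s$ (this
step is from \cite{CN13}). Since $q$ is bounded and has integral $\sqrt n\sigma_l$,
we also have $\int e^{-u^2/8}q(u)\,du\lesssim s$. The inequality
$\zeta u\le\zeta^2+u^2/4$ now gives
\[
E_n\,e^{u_{lk}^2/8}\lesssim e^{\zeta_{lk}^2}\le e^{\Gamma\bar l}
\qquad\text{uniformly in }l,k,n.
\]
By Markov's inequality, for $t^2\ge16(\Gamma+1)$,
\[
\Pi_n\Bigl(\sup_{l,k}|u_{lk}|/\sqrt{\bar l}>t\Bigr)\lesssim
\sum_l2^le^{(\Gamma-t^2/8)\bar l}\lesssim e^{-t^2/16}.
\]
The array $Z=\sqrt n(f-\mathbb X^{(n)})$ has coordinates $u_{lk}-\zeta_{lk}$. Hence
the posterior second moment of $\sup_{l,k}|Z_{lk}|/\sqrt{\bar l}$ is bounded in
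$n$. For fixed $l,k$, the function $q$ converges pointwise and boundedly to the
constant $\varphi(f_{0,lk}/\sigma_l)>0$, so $Z_{lk}$ converges in law to $N(0,1)$.
By independence and Proposition~\ref{prop}, $Z\to\mathbb W$ weakly in $\M_0$.

By the moment bound, $E_nZ$ stays in a fixed $\K_M$, and its coordinates tend to
zero by uniform integrability. So $\|E_nZ\|_{\M_0}\to0$, and the posterior mean may
replace $\mathbb X^{(n)}$ as the centring. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

Let $m=L$ in case (S) and $m=L-1$ in case (H), and write $V=V_m$, $\pi=\pi_m$. In
every case the prior is carried by $\{f_T:T\in V\}$. Put
\[
\eps=\sqrt{L2^L/n},\qquad\delta=\sqrt L\,\eps .
\]
From \eqref{cut} and $\alpha>1/2$ we have
\begin{equation}\label{rates}
L\asymp\log n,\qquad2^{-L\alpha}\lesssim\eps,\qquad
2^{L/2}\delta=L2^L/\sqrt n\to0 .
\end{equation}
The inequalities below are asserted for large $n$. Constants and $o(1)$ terms are
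uniform in all the other variables.

\paragraph{The data.}
Almost surely,
\begin{equation}\label{data}
\sup_{l,k}|(\hat f_n-f_0)_{lk}|\lesssim\sqrt{L/n}.
\end{equation}
For $l>L$ this follows from $f_0\in C^\alpha$ and \eqref{rates}. For $l\le L$,
Bernstein's inequality gives
\[
\Pr\bigl(|(P_n-P_0)\psi_{lk}|>x\bigr)\le
2\exp\Bigl(-\frac{nx^2}{2\|f_0\|_\infty+C2^{L/2}x}\Bigr).
\]
Take $x=C_0\sqrt{L/n}$, so that $2^{L/2}x\to0$. For large $C_0$ the sum of these
bounds over the $O(2^L)$ indices is summable in $n$, and the Borel--Cantelli lemma
applies. From now on we fix a data sequence that satisfies \eqref{data} and for
which the posteriors are defined.

\paragraph{The parameter.}
Adding a constant to $T$ does not change $f_T$. We therefore take as parameter the
class of $T$ in $V/\R$, a Euclidean space of dimension $d\lesssim2^L$ with norm
$\|T^\circ\|_2$, where $T^\circ=T-\int T$. Functions and sets on $V/\R$ are
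identified with those on $V$ that are invariant under adding constants. Let
$e^{-U}$ be proportional to the prior density on $V/\R$. Since
$P_nT=\ip{\hat f_n}{T}$ for $T\in V$, the posterior density is proportional to
$e^{-Q}$, where
\[
Q(T)=n\bigl\{c(T)-\ip{\hat f_n}{T}\bigr\}+U(T).
\]
The first two derivatives of $c$ at $T$ in the direction $v$ are $\ip{f_T}{v}$ and
$\Var_{f_T}(v)$.

Let $T_0=\pi\log f_0$ and $B_i=\{T:\|(T-T_0)^\circ\|_2\le i\delta\}$ for $i=1,2,3$.
If $\|T-t-\log f_0\|_\infty\le\eta$ for a constant $t$, then $|c(T)-t|\le\eta$, and
so $\|\log(f_T/f_0)\|_\infty\le2\eta$. By \eqref{wav} and \eqref{rates} we can take
$\eta\lesssim\eps$ for $T=T_0$, and $\eta\lesssim\eps+2^{L/2}\delta$ for $T\in B_3$.
Hence
\begin{equation}\label{ball}
\|f_{T_0}-f_0\|_\infty\lesssim\eps,\qquad
\sup_{T\in B_3}\|\log(f_T/f_0)\|_\infty\to0 .
\end{equation}

The first lemma is the only place where the three priors are distinguished.

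\begin{lemma}[The prior]\label{lem:prior}
There are numbers $b_l=b_{l,n}\ge0$, with $\max_{l\le m}b_l=O(1)$ and $b_l\to0$ for
each fixed $l$, such that
\begin{equation}\label{lip}
|U(T+v)-U(T)|\le\sqrt n\sum_{l,k}b_l|v_{lk}|\qquad\text{whenever }T,\,T+v\in B_3 .
\end{equation}
In case \textup{(S1)} this holds for all $T,v\in V$. In the other two cases $U$ is
convex.
\end{lemma}

\begin{proof}
(S1) Let $\Lambda$ be the Lipschitz constant of $\log\varphi$. The prior density
$p$ of $T$ on $V$ satisfies
$|\log p(T+v)-\log p(T)|\le\Lambda\sum|v_{lk}|/\sigma_l$. The marginal density
$e^{-U(T)}=\int_\R p(T+t)\,dt$ inherits this bound. Take
$b_l=\Lambda2^{l(\alpha+1/2)}/\sqrt n$ and use \eqref{cut}.

(S2) By (W2) the function $1$ is an eigenvector of the prior covariance. Hence
$U(T)=\frac12\sum\sigma_l^{-2}(T^\circ_{lk})^2$, with partial derivatives
$\sigma_l^{-2}T^\circ_{lk}$. On the convex set $B_3$ we have
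$|T^\circ_{lk}|\lesssim2^{-l(\alpha+1/2)}+\delta$. As $r<\alpha$, we can take
\[
b_l=C\,2^{l(\alpha+1/2)}/\sqrt n+C\,L2^{L(2r+3/2)}/n .
\]
The second term tends to zero because $2r+3/2<2\alpha+1$.

(H) In the coordinates $\log(\omega_j/\omega_0)$, which are linear coordinates on
$V/\R$, the Dirichlet density is proportional to $\prod_j\omega_j^{a_j}$. Hence
$U(T)=c(T)\sum_ja_j-\ip aT$, where $a=2^L\sum_ja_j1_{I_j}$. This function is
convex. Its partial derivatives $\ip{f_T\sum_ja_j-a}{\psi_{lk}}$ are $O(2^L)$ on
$B_3$, by \eqref{ball}. Take $b_l=C2^L/\sqrt n$, which tends to zero by
\eqref{rates}.
\end{proof}

\begin{lemma}[Dilation]\label{lem:loc}
$\Pi_n(B_1)\to1$.
\end{lemma}

\begin{proof}
Let $h\in V$ have $\int h=0$ and $\|h\|_2>\delta$. We bound the slope of $Q$ along
the ray $T_0+sh$, $s\ge0$.

Put $\kappa(s)=c(T_0+sh)-\ip{\hat f_n}{T_0+sh}$. By \eqref{data},
$\|\pi(\hat f_n-f_0)\|_2\lesssim\eps$, so \eqref{ball} gives
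\[
\kappa'(0)=\ip{f_{T_0}-\hat f_n}{h}\ge-C\eps\|h\|_2 .
\]
Next, $\kappa''(s)=\Var_{f_{T_0+sh}}(h)$ is nonnegative. By \eqref{ball} it is at
least $\rho\|h\|_2^2$ for $s\le\delta/\|h\|_2$, where $\rho=\frac12\inf f_0>0$. Since
$\delta/(2\|h\|_2)<1/2$, it follows that
\[
\kappa'(s)\ge(\rho\delta/2-C\eps)\|h\|_2\qquad\text{for }s\ge1/2 .
\]
By \eqref{lip} and the Cauchy--Schwarz inequality, the difference quotients of
$s\mapsto U(T_0+sh)$ near $s=0$ are at least
$-C\sqrt{n2^L}\|h\|_2\ge-Cn\eps\|h\|_2$. The same bound holds along the whole ray,
because either \eqref{lip} is global or $U$ is convex. As $\eps=o(\delta)$, we
obtain
\[
Q(T_0+h)-Q(T_0+h/2)\ge\tfrac n2(\rho\delta/2-C'\eps)\|h\|_2\ge\rho n\delta^2/8 .
\]
Now apply \eqref{cv} with $\Phi(T)=(T+T_0)/2$ and $A=B_1^c$. It gives
$\Pi_n(B_1^c)\le2^de^{-\rho n\delta^2/8}$. This tends to zero, since
$n\delta^2=L^22^L$ and $d\lesssim2^L$.
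\end{proof}

From here on $Z=\sqrt n(f_T-\hat f_n)$.

\begin{lemma}[Translation]\label{lem:laplace}
Uniformly over $g\in V$ with $\|g\|_2\le L$,
\[
\Bigl|\log E_n\bigl[e^{\ip Zg};B_2\bigr]-\tfrac12\Var_{f_0}(g)\Bigr|
\le o(1)\,(1+\|g\|_2^2)+\sum_{l,k}b_l|g_{lk}| .
\]
\end{lemma}

\begin{proof}
Put $v=g/\sqrt n$, so that $\|v\|_2\le\delta$. For $T\in B_2$ the segment from $T$
to $T-v$ lies in $B_3$. By Taylor's formula for $c$, there is a point $T'$ on this
segment with
\[
Q(T)-Q(T-v)=\ip Zg-\tfrac12\Var_{f_{T'}}(g)+U(T)-U(T-v).
\]
By \eqref{ball}, $\Var_{f_{T'}}(g)=(1+o(1))\Var_{f_0}(g)$, and
$\Var_{f_0}(g)\lesssim\|g\|_2^2$. By \eqref{lip},
$|U(T)-U(T-v)|\le\sum b_l|g_{lk}|$. Finally, \eqref{cv} with $\Phi(T)=T-v$ gives
\[
E_n\bigl[e^{Q(T)-Q(T-v)};B_2\bigr]=\Pi_n(B_2-v).
\]
As $B_2-v\supset B_1$, the right side lies between $\Pi_n(B_1)$ and $1$. It tends
to one by Lemma~\ref{lem:loc}.
\end{proof}

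\begin{lemma}[Low frequencies control the supremum norm]\label{lem:sup}
For all $T\in B_3$,
\[
\|f_T-f_0\|_\infty\lesssim\|\pi(f_T-f_0)\|_\infty+\eps .
\]
\end{lemma}

\begin{proof}
Let $g=\log(f_T/f_0)$. All error terms in this proof are in the supremum norm.
Since $\log f_T\in V$, we have $\pi g-g=\log f_0-\pi\log f_0=O(\eps)$. By
\eqref{ball},
\[
f_T-f_0=f_0(e^g-1)=f_0g+o(\|g\|_\infty).
\]
By (W3), $\pi$ is bounded on $L^\infty$ uniformly in $m$. By (W3) and the uniform
continuity of $f_0$,
\[
|\pi(f_0g)(x)-f_0(x)\,\pi g(x)|\le
\|g\|_\infty\int|K_m(x,y)|\,|f_0(y)-f_0(x)|\,dy=o(\|g\|_\infty).
\]
Together these give $\pi(f_T-f_0)=f_0g+O(\eps)+o(\|g\|_\infty)$. Since $f_0$ is
bounded below, the last term can be absorbed, and
$\|f_T-f_0\|_\infty\lesssim\|g\|_\infty\lesssim\|\pi(f_T-f_0)\|_\infty+\eps$.
\end{proof}

We can now check the two conditions of Proposition~\ref{prop}.

\paragraph{(i) Finite-dimensional distributions.}
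Let $g$ be a fixed finite linear combination of the $\psi_{lk}$, and let $t\in\R$.
Lemmas~\ref{lem:prior}--\ref{lem:laplace} give
\[
E_n\bigl[e^{t\ip Zg}\bigm|B_2\bigr]\to e^{t^2\Var_{f_0}(g)/2},\qquad\Pi_n(B_2)\to1 .
\]
By the continuity theorem for Laplace transforms and the Cram\'er--Wold device,
the finite-dimensional distributions of $Z$ converge to those of
$\mathbb G_{P_0}$.

\paragraph{(ii) Tightness.}
For $l\le m$, Lemma~\ref{lem:laplace} with $g=\pm\sqrt{\bar l}\,\psi_{lk}$ gives
$E_n[e^{\pm\sqrt{\bar l}Z_{lk}};B_2]\le e^{C\bar l}$. Let
\[
A_M=B_2\cap\bigl\{|Z_{lk}|\le M\sqrt{\bar l}\text{ for all }l\le m\text{ and all }k\bigr\}.
\]
By Markov's inequality and a union bound, for $M$ larger than a fixed constant,
\begin{equation}\label{tail}
\limsup_n\Pi_n(A_M^c)\lesssim\sum_l2^le^{(C-M)\bar l}\lesssim e^{-M}.
\end{equation}
On $A_M$, \eqref{data} shows that the coefficients of $f_T-f_0$ at the levels
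$l\le m$ are $O(M\sqrt{L/n})$. Hence $\|\pi(f_T-f_0)\|_\infty\lesssim M\eps$ by
\eqref{wav}, and Lemma~\ref{lem:sup} gives
\[
\|f_T-f_0\|_\infty\lesssim M\eps\qquad\text{on }A_M .
\]
With \eqref{tail} this proves Corollary~\ref{cor}. The remaining levels $l>m$
satisfy $l\ge L$. For these, (W1) and \eqref{data} give, on $A_M$,
\[
|Z_{lk}|\le\sqrt n\,\|\psi_{lk}\|_1\|f_T-f_0\|_\infty+\sqrt n\,|(\hat f_n-f_0)_{lk}|
\lesssim M\sqrt L\le M\sqrt{\bar l}.
\]
So $Z\in\K_{CM}$ on $A_M$. By \eqref{tail} and (i), Proposition~\ref{prop} applies,
and Theorem~\ref{thm:main} follows. \qed

\end{document}
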